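\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm, enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\Ex{{\mathbb E}}
\newcommand\gbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Stahl's Conjecture for a Positive Proportion of Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-fold colouring of a graph gives each vertex a set of $r$ colours, with disjoint sets on adjacent vertices. Write $r=tk-s$ with $0\le s<k$. Stahl conjectured in 1976 that the least number of colours in an $r$-fold colouring of the Kneser graph $K_{v:k}$ is $tv-2s$. This would decide when there is a homomorphism from one Kneser graph to another. We prove the conjecture whenever $s\le k/9$, with no restriction on $v$ or $t$. The proof uses no topology. We also show that in this range the minimal colourings are close to colourings by points, and we decide when there is a homomorphism between two $q$-Kneser graphs over the same field.
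\end{abstract}

\section{Introduction}

Let $V$ be a set of $v$ points, where $v\ge2k$. The vertices of the \textsl{Kneser graph} $K_{v:k}$ are the $k$-subsets of $V$, and its edges are the disjoint pairs. An \textsl{$r$-fold colouring} of a graph $X$ with $w$ colours assigns an $r$-subset of $\{1,\ldots,w\}$ to each vertex, so that adjacent vertices have no colour in common. In other words, it is a homomorphism from $X$ to $K_{w:r}$. The least possible $w$ is the \textsl{multichromatic number} $\chi_r(X)$.

Throughout we write
\[
r=tk-s,\qquad t\ge1,\quad 0\le s<k.
\]
Stahl \cite{stahl76} conjectured that
\begin{equation}
\label{stahl}
\chi_r(K_{v:k})=tv-2s.
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that \eqref{stahl} holds for all $v\ge2k$ and all $t$, provided that
\[
s\le k/9.
\]
Thus for every $k$, more than a ninth of the residue classes of $r$ modulo $k$ are settled for all $v$ at once. We do not prove the whole conjecture: our argument gives nothing when $s>k/9$.

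\medbreak
Here is what was known. When $r=1$, equation \eqref{stahl} is Kneser's conjecture, which Lov\'asz \cite{lovkne} proved using the Borsuk--Ulam theorem. Combined with Stahl's work, this settles all $r\le k$. Stahl also dealt with the cases $s=0$ and $v=2k+1$ in \cite{stahl76}, and with $k\le3$ in \cite{stahl98}, where he showed that the error in \eqref{stahl} is $O(k^2)$ in general. The case $k=3$, $r=4$ is due to Garey and Johnson \cite{gj}, and the graph $K_{10:4}$ was treated by Kincses, Makay, Mar\'oti, Oszt\'enyi and Z\'adori \cite{kmmoz}. Van den Heuvel and Xu \cite{hx} showed that, for each $k$, only finitely many cases need to be checked.

The earlier result nearest to ours comes from the fractional chromatic number, which is $v/k$. It gives
\[
\chi_r(K_{v:k})\ge\frac{rv}k=tv-2s-\frac{s(v-2k)}k,
\]
and so \eqref{stahl} holds if $s(v-2k)<k$; see Oszt\'enyi \cite{osz} and \cite{hx}. This condition fails for every $s\ge1$ as soon as $v\ge3k$. For large $k$, the only values $r>k$ for which \eqref{stahl} seems to have been established for every $v$ are the multiples of $k$.

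\medbreak
Our starting point is the paper of Chowdhury, Godsil and Royle \cite{cgr} on the \textsl{$q$-Kneser graphs} $qK_{v:k}$. These have the $k$-dimensional subspaces of $GF(q)^v$ as vertices, and two are adjacent when they meet trivially. That paper compares the known homomorphisms for sets and for subspaces, with Stahl's conjecture as the model. It also expresses the hope that the methods needed for subspaces will be informative for sets. The main method that has since succeeded for subspaces is a counting argument: an intersecting family that is not based on a point is too small to be useful \cite{hm,ihr}. For sets there is no such gap unless $v$ is at least of order $k^2$. Nevertheless our proof is a counting argument of this kind.

Call a set $T$ \textsl{interior} to a family $\cF$ if $T$ remains in $\cF$ after the deletion of any one of its points. No set is interior to the family of all sets on a given point. In Section~\ref{sec:indep} we bound the proportion of interior sets of an intersecting family, in terms of the amount by which it misses the Erd\H{o}s--Ko--Rado bound. In Section~\ref{sec:def} we show that, in a colouring which beats \eqref{stahl}, one set from each of the relevant complementary pairs is interior to at least $k-s$ colour classes. These two facts are in conflict on the $k$-sets when $v\le6k$. When $v$ is larger we take a smallest counterexample, and obtain the conflict on the sets of size about $v/3$. Induction on $v$ has been used for this problem before \cite{gj,stahl98,hx}, one point at a time.

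Section~\ref{sec:min} describes the minimal colourings. In Section~\ref{sec:sub} we return to subspaces, where the question corresponding to Stahl's has a short and complete answer.

\section{Independent Sets}
\label{sec:indep}

The independent sets of $K_{v:\ell}$ are the intersecting families of $\ell$-sets. The \textsl{diversity} $\gamma(\cG)$ of such a family $\cG$ is the number of its members that avoid a point of maximum degree. We need two known results. The first is the case $u=3$ of Theorem~1 of Kupavskii and Zakharov \cite{kz}, which refines a theorem of Frankl \cite{frankl}.

\begin{theorem}
\label{thm:kz}
Suppose $v>2\ell\ge6$, and let $\cG$ be an intersecting family of $\ell$-subsets of a $v$-set. If $\gamma(\cG)\ge\binom{v-4}{\ell-3}$, then
\[
|\cG|\le\binom{v-1}{\ell-1}+\binom{v-4}{\ell-3}-\binom{v-4}{\ell-1}.
\]
\end{theorem}

The second is Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{lovbook}.

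\begin{theorem}
\label{thm:kk}
Let $x\ge b$ be a real number. If a family consists of $\binom xb$ sets of size $b$, and $j\le b$, then at least $\binom xj$ sets of size $j$ are contained in members of the family.
\end{theorem}

It is convenient to work with sets of all sizes. A \textsl{maximal} intersecting family is an intersecting family of subsets of $V$ to which no further subset can be added. Such a family is closed under taking supersets, and contains exactly one of $T$ and $\overline T=V\setminus T$ for each $T$. A non-empty set $T$ is \textsl{interior} to $\cF$ if $T\setminus\{a\}\in\cF$ for all $a\in T$. When $\cF$ is maximal, this implies that $T\setminus\{a\}\in\cF$ for every point $a$ of $V$, and that $T\in\cF$.

\begin{lemma}
\label{lem:int}
Suppose $v>2\ell\ge6$, and put
\[
p=\ell/v,\qquad \eta=(1-p)(1-2p).
\]
Let $\cF$ be a maximal intersecting family on $V$, let $A$ be a uniformly random $\ell$-subset of $V$, and define $\alpha$ by
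\[
\Pr(A\in\cF)=p(1-\alpha).
\]
Let $x$ and $y$ be the probabilities that $A$ and $\overline A$, respectively, are interior to $\cF$. Then:
\begin{enumerate}[(a)]
\item there is a point $a$ such that $x\le\Pr(A\in\cF\mid a\notin A)\le p(1-\eta)\alpha/\eta$;
\item $x+y\le\alpha/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cG$ consist of the $\ell$-sets in $\cF$, and let $a$ be a point of maximum degree in $\cG$. Write
\[
S=\binom{v-1}{\ell-1},\qquad \gamma(\cG)=gS.
\]
Then $|\cG|=(1-\alpha)S$, and exactly $(\alpha+g)S$ of the $\ell$-sets on $a$ are missing from $\cG$. Also
\begin{equation}
\label{off}
\Pr(A\in\cF\mid a\notin A)=\frac{gS}{\binom{v-1}\ell}=\frac{gp}{1-p}.
\end{equation}

If $A$ is interior, then $A\setminus\{a\}\in\cF$. Choose a random $\ell$-set that contains $A\setminus\{a\}$ and avoids $a$. It is uniformly distributed over the $\ell$-sets that avoid $a$, and it lies in $\cF$ whenever $A$ is interior. This proves the first inequality in (a).

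If $\overline A$ is interior, then $\overline A\setminus\{a\}\in\cF$, and so $A\cup\{a\}\notin\cF$. Choose a random $\ell$-subset of $A\cup\{a\}$ that contains $a$. It is uniformly distributed over the $\ell$-sets on $a$, and it is not in $\cF$ whenever $\overline A$ is interior. Hence
\begin{equation}
\label{ybound}
y\le\alpha+g.
\end{equation}

Suppose first that $\gamma(\cG)\ge\binom{v-4}{\ell-3}$. Theorem~\ref{thm:kz} gives
\[
\alpha\ge\frac{\binom{v-4}{\ell-1}-\binom{v-4}{\ell-3}}{S}
=\frac{(v-\ell)(v-2\ell)}{(v-1)(v-2)}\ge\eta.
\]
Since the degree of $a$ is at least the average degree,
\[
\Pr(A\in\cF\mid a\notin A)\le\Pr(A\in\cF)\le p(1-\eta)\le p(1-\eta)\alpha/\eta.
\]
Only one of $A$ and $\overline A$ belongs to $\cF$, so $x+y\le1\le\alpha/\eta$. The lemma holds in this case.

Now suppose that $\gamma(\cG)<\binom{v-4}{\ell-3}$. We claim that
\begin{equation}
\label{gclaim}
g\le\frac{p^2}{(1-p)^2}\,(\alpha+g).
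\end{equation}
This is clear if $g=0$. Otherwise, put $b=v-\ell-1$. As $\binom{v-4}{\ell-3}=\binom{v-4}b$, there is a real $u$ with $b\le u\le v-4$ and $\gamma(\cG)=\binom ub$. Take the members of $\cG$ that avoid $a$, and form their complements in $V\setminus\{a\}$, which have size $b$. If an $(\ell-1)$-set $B$ lies in one of these complements, then $B\cup\{a\}\notin\cG$. So by Theorem~\ref{thm:kk},
\[
(\alpha+g)S\ge\binom u{\ell-1}.
\]
The ratio
\[
\binom ub\Big/\binom u{\ell-1}=\prod_{j=\ell}^{b}\frac{u-j+1}j
\]
is increasing for $u\ge b$. At $u=v-4$ its value is
\[
\frac{(\ell-1)(\ell-2)}{(v-\ell-1)(v-\ell-2)}\le\frac{p^2}{(1-p)^2},
\]
and \eqref{gclaim} follows.

Rearranging \eqref{gclaim} gives $g\le p^2\alpha/(1-2p)$; in particular $\alpha\ge0$. Hence the probability in \eqref{off} is at most $p^3\alpha/\eta$. Together with \eqref{ybound}, this yields
\[
x+y\le\alpha+\frac g{1-p}\le\frac{(\eta+p^2)\alpha}\eta.
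\]
Finally $\eta+p^2=1-3p(1-p)\le1$, and this gives both (a) and (b).
\end{proof}

\section{Homomorphisms}
\label{sec:hom}

We recall why \eqref{stahl} is an upper bound, using the names in \cite{cgr}. The \textsl{extension map} is the inclusion of $K_{v:k}$ in $K_{v+1:k}$. The \textsl{multiplication map} from $K_{v:k}$ to $K_{tv:tk}$ replaces each point by $t$ copies of itself. The \textsl{colouring map}, found by Stahl \cite{stahl76}, is a homomorphism from $K_{v:k}$ to $K_{v-2:k-1}$; it exists whenever $v\ge2k\ge4$.

\begin{lemma}
\label{lem:upper}
If $v\ge2k$, then $\chi_r(K_{v:k})\le tv-2s$.
\end{lemma}

\begin{proof}
The multiplication map takes $K_{v:k}$ to $K_{tv:tk}$, and $s$ colouring maps take this graph to $K_{tv-2s:tk-s}$.
\end{proof}

So whenever \eqref{stahl} holds, the three maps account for all the graphs $K_{w:r}$ to which $K_{v:k}$ has a homomorphism.

\section{Deficient Sets}
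\label{sec:def}

Fix an $r$-fold colouring of $K_{v:k}$ with colours $1,\ldots,w$. The $k$-sets that receive colour $i$ form an intersecting family, possibly empty. Extend it in any way to a maximal intersecting family $\cF_i$. For a subset $T$ of $V$, define
\[
c(T)=\{i: T\in\cF_i\}.
\]
If $U\subseteq T$, then $c(U)\subseteq c(T)$. In particular $c(T)$ includes every colour used on a $k$-subset of $T$.

The \textsl{deficiency} of $T$ is
\[
\delta(T)=t|T|-|c(T)|.
\]
Every $k$-set has deficiency at most $s$. Since each colour lies in exactly one of $c(T)$ and $c(\overline T)$, we have
\begin{equation}
\label{compl}
\delta(T)+\delta(\overline T)=tv-w.
\end{equation}
We call $T$ \textsl{deficient} if $\delta(T)>s$. The next lemma is the point at which we use the fact that deficiencies are integers.

\begin{lemma}
\label{lem:greedy}
A deficient set with at least $k$ points is interior to at least $k-s$ of the families $\cF_1,\ldots,\cF_w$.
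\end{lemma}

\begin{proof}
Let $T$ be deficient, with $n=|T|\ge k$. No $k$-set is deficient, so $n>k$. For $a\in T$ put
\[
C_a=c(T)\setminus c(T\setminus\{a\}).
\]
Then $T$ is interior to $\cF_i$ exactly when $i$ lies in $c(T)$ but in none of the sets $C_a$.

List the points of $T$ greedily as $a_1,\ldots,a_n$, choosing $a_j$ so that
\[
d_j=\bigl|C_{a_j}\setminus(C_{a_1}\cup\cdots\cup C_{a_{j-1}})\bigr|
\]
is as large as possible. Then $d_1\ge\cdots\ge d_n$. Let $B$ consist of the last $k$ points. If $j\le n-k$ then $B\subseteq T\setminus\{a_j\}$, and so $c(B)$ is disjoint from $C_{a_j}$. Since $c(B)$ is a subset of $c(T)$ with at least $r$ elements,
\begin{equation}
\label{first}
d_1+\cdots+d_{n-k}\le|c(T)|-r.
\end{equation}

Because $T$ is deficient, the right side of \eqref{first} is less than
\[
(tn-s)-(tk-s)=t(n-k).
\]
Therefore $d_{n-k}\le t-1$, and the same bound holds for the last $k$ of the numbers $d_j$. Using \eqref{first} again, we find that the union of the sets $C_a$ has size
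\[
d_1+\cdots+d_n\le|c(T)|-r+k(t-1)=|c(T)|-(k-s).\qedhere
\]
\end{proof}

We also need the average deficiency of the sets of a given size.

\begin{lemma}
\label{lem:avg}
Let $A$ be a uniformly random $\ell$-subset of $V$, where $\ell\ge1$. Put $p=\ell/v$, and define $\alpha_i$ by $\Pr(A\in\cF_i)=p(1-\alpha_i)$. Then
\[
\Ex\,\delta(A)=p\Bigl(tv-w+\sum_{i=1}^w\alpha_i\Bigr).
\]
\end{lemma}

\begin{proof}
We have $t|A|=ptv$, while the expected size of $c(A)$ is $p(w-\sum_i\alpha_i)$.
\end{proof}

\section{Multichromatic Number}
\label{sec:main}

In this section and the next we use sets of size
\begin{equation}
\label{level}
\ell=\begin{cases}k,&\text{if }2k<v\le6k,\\ \lfloor v/3\rfloor,&\text{if }v>6k.\end{cases}
\end{equation}
Put $p=\ell/v$ and $\eta=(1-p)(1-2p)$, as before. In the first case $1/6\le p<1/2$. In the second case $1/6\le p\le1/3$ and $2k\le\ell<v$.

\begin{theorem}
\label{thm:main}
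If $v\ge2k$, $t\ge1$ and $0\le s\le k/9$, then
\[
\chi_{tk-s}(K_{v:k})=tv-2s.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper}, only the lower bound needs proof. When $s=0$ it is the fractional bound, so we assume that $s\ge1$, and hence that $k\ge9$.

Fix $k$, $t$ and $s$. Suppose that the bound fails, and let $v\ge2k$ be the least value for which it does. Two disjoint $k$-sets need $2r=2tk-2s$ colours between them, so $v>2k$. After adding unused colours if necessary, we have an $r$-fold colouring of $K_{v:k}$ with
\[
w=tv-2s-1
\]
colours. We adopt the notation of Section~\ref{sec:def}. By \eqref{compl}, exactly one set in each complementary pair is deficient.

Choose $\ell$ as in \eqref{level}, let $A$ be a uniformly random $\ell$-set, and let $\alpha_i$ be as in Lemma~\ref{lem:avg}. Put
\[
z=\frac1\eta\sum_{i=1}^w\alpha_i,\qquad \rho=\Pr(A\text{ is deficient}).
\]
We derive three inequalities relating $z$ and $\rho$.

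Both $A$ and $\overline A$ have at least $k$ points, and one of them is deficient. By Lemma~\ref{lem:greedy}, that one is interior to at least $k-s$ of the families $\cF_i$. Taking expectations and summing Lemma~\ref{lem:int}(b) over the colours, we obtain
\begin{equation}
\label{one}
k-s\le z.
\end{equation}
The same argument, applied to $A$ alone with Lemma~\ref{lem:int}(a), gives
\begin{equation}
\label{two}
\rho(k-s)\le p(1-\eta)z.
\end{equation}

If $\ell=k$, then $A$ is never deficient and $\rho=0$. Otherwise $2k\le\ell<v$. In that case the $k$-subsets of $A$ induce a copy of $K_{\ell:k}$, which has an $r$-fold colouring with colours from $c(A)$. By the minimality of $v$ we have $|c(A)|\ge t\ell-2s$, that is, $\delta(A)\le2s$. So in both cases $\Ex\,\delta(A)\le s+\rho s$. By Lemma~\ref{lem:avg} we have $\Ex\,\delta(A)=p(2s+1+\eta z)$, and therefore
\begin{equation}
\label{three}
p\eta z<(1-2p)s+\rho s.
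\end{equation}

Suppose that $v\le6k$. Then $\rho=0$ and $1/6\le p<1/2$, and so \eqref{one} and \eqref{three} give
\[
k-s\le z<\frac s{p(1-p)}\le\frac{36}5s.
\]
Hence $k<9s$, contrary to our hypothesis.

Suppose that $v>6k$. Multiply \eqref{three} by $(k-s)/z$, which is positive and at most $1$ by \eqref{one}. Using \eqref{two} on the last term, we get
\[
p\eta(k-s)<(1-2p)s+p(1-\eta)s.
\]
This simplifies to $p\eta k<(1-p)s$, or
\[
k<\frac s{p(1-2p)}.
\]
But $p(1-2p)\ge1/9$ when $1/6\le p\le1/3$. Once more $k<9s$, and this contradiction completes the proof.
\end{proof}

In the language of Section~\ref{sec:hom}, if $v\ge2k$ and $s\le k/9$, then there is a homomorphism from $K_{v:k}$ to $K_{w:tk-s}$ if and only if $w\ge tv-2s$. When there is one, there is one that is composed of a multiplication map, colouring maps and extension maps.

\section{Minimal Colourings}
\label{sec:min}

Under the multiplication map each colour is attached to a point, and a $k$-set receives precisely the colours of its own points. We show that every minimal colouring in our range is close to having this form. The error is independent of $v$, $k$ and $t$.

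\begin{theorem}
Suppose $v>2k$ and $1\le s\le k/9$, and consider a $(tk-s)$-fold colouring of $K_{v:k}$ with $tv-2s$ colours. Then a point $a_i$ can be attached to each colour $i$ so that, on average over the vertices $B$,
\begin{enumerate}[(a)]
\item at most $5s$ of the colours $i$ given to $B$ have $a_i\notin B$, and
\item at most $6s$ of the colours $i$ with $a_i\in B$ are not given to $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\ell$ from \eqref{level}, let $A$ be a random $\ell$-set and $B$ a random $k$-set, and let $a_i$ be the point provided by Lemma~\ref{lem:int}(a) for $\cF_i$. Since $k\le\ell$ and $\cF_i$ is closed under taking supersets,
\[
\Pr(B\in\cF_i,\ a_i\notin B)\le\Pr(B\in\cF_i\mid a_i\notin B)\le\Pr(A\in\cF_i\mid a_i\notin A).
\]
So by Lemmas~\ref{lem:int}(a) and~\ref{lem:avg}, the average in (a) is at most
\[
\frac{1-\eta}\eta\,p\sum_i\alpha_i=\frac{1-\eta}\eta\bigl(\Ex\,\delta(A)-2ps\bigr).
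\]
If $v\le6k$, then $\delta(A)\le s$, and this bound is at most $s/(1-p)\le2s$. If $v>6k$, then $\delta(A)\le2s$, by Theorem~\ref{thm:main} applied to $K_{\ell:k}$. Here $p\le1/3$ and $\eta\ge2/9$, so the bound is at most
\[
\frac{2(1-\eta)s}{1-2p}\le\frac{14}3s.
\]
This proves (a).

The average number of colours $i$ with $a_i\in B$ is $(tv-2s)k/v\le r+s$. By (a), on average at least $r-5s$ of these are given to $B$, and (b) follows.
\end{proof}

\section{Subspaces}
\label{sec:sub}

Write $[n]=(q^n-1)/(q-1)$. For $v\ge2k$, the largest independent sets of $qK_{v:k}$ have size $\gbin{v-1}{k-1}$, by a theorem of Frankl and Wilson \cite{fw}. The graph is vertex transitive, and so its fractional chromatic number is
\begin{equation}
\label{qfrac}
\frac{[v]}{[k]}=q^{v-k}+\frac{[v-k]}{[k]}.
\end{equation}
For sets, Theorem~\ref{thm:main} shows that the fractional chromatic number is far from being the only obstruction to a homomorphism. For subspaces it is the only one.

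\begin{theorem}
Suppose $v\ge2k$ and $w\ge2r$. The following are equivalent:
\begin{enumerate}[(a)]
\item there is a homomorphism from $qK_{v:k}$ to $qK_{w:r}$;
\item $[v]/[k]\le[w]/[r]$;
\item either $w-r>v-k$, or $w-r=v-k$ and $r\le k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The fractional chromatic number of a graph is at most that of any graph to which it maps, so (a) implies (b).

Assume (b). If $w-r<v-k$, then \eqref{qfrac} gives
\[
\frac{[w]}{[r]}\le q^{w-r}+[w-r]=[w-r+1]<q^{v-k}<\frac{[v]}{[k]},
\]
which is impossible. If $w-r=v-k$, then \eqref{qfrac} shows that $[r]\le[k]$. Hence (c) holds.

Assume (c). Fix a hyperplane, and replace each $k$-space by one of its $(k-1)$-subspaces in that hyperplane. For $k\ge2$ this is a homomorphism from $qK_{v:k}$ to $qK_{v-1:k-1}$; a map of this kind appears in \cite{cgr}. If $w-r=v-k$ and $r\le k$, then $k-r$ such maps take us to $qK_{w:r}$.

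If $w-r>v-k$, then $k-1$ of these maps take us to the complete graph on $[v-k+1]$ vertices, and it suffices to find a clique of this size in $qK_{w:r}$. Let $L$ be the field of order $q^{w-r}$ and let $U$ be an $r$-dimensional $GF(q)$-subspace of $L$. The subspaces
\[
\{(u,\lambda u):u\in U\},\qquad\lambda\in L,
\]
of the $w$-dimensional space $U\oplus L$ meet pairwise in zero. There are $q^{w-r}$ of them, and $q^{w-r}>[v-k+1]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{hm}
A.~Blokhuis, A.~E. Brouwer, A.~Chowdhury, P.~Frankl, T.~Mussche, B.~Patk\'os and T.~Sz\H{o}nyi,
A Hilton--Milner theorem for vector spaces,
\textsl{Electron. J. Combin.} \textbf{17} (2010), R71.

\bibitem{cgr}
A.~Chowdhury, C.~Godsil and G.~Royle,
Colouring lines in projective space,
\textsl{J. Combin. Theory Ser. A} \textbf{113} (2006), 39--52.

\bibitem{frankl}
P.~Frankl,
Erd\H{o}s--Ko--Rado theorem with conditions on the maximal degree,
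\textsl{J. Combin. Theory Ser. A} \textbf{46} (1987), 252--263.

\bibitem{fw}
P.~Frankl and R.~M. Wilson,
The Erd\H{o}s--Ko--Rado theorem for vector spaces,
\textsl{J. Combin. Theory Ser. A} \textbf{43} (1986), 228--236.

\bibitem{gj}
M.~R. Garey and D.~S. Johnson,
The complexity of near-optimal graph coloring,
\textsl{J. ACM} \textbf{23} (1976), 43--49.

\bibitem{hx}
J.~van den Heuvel and X.~Xu,
Multi-colouring of Kneser graphs: notes on Stahl's conjecture,
arXiv preprint, 2024.

\bibitem{ihr}
F.~Ihringer,
The chromatic number of the $q$-Kneser graph for $q\ge5$,
\textsl{Electron. J. Combin.} (2019), doi:10.37236/7907.

\bibitem{kmmoz}
J.~Kincses, G.~Makay, M.~Mar\'oti, J.~Oszt\'enyi and L.~Z\'adori,
A special case of the Stahl conjecture,
\textsl{European J. Combin.} \textbf{34} (2013), 502--511.

\bibitem{kz}
A.~Kupavskii and D.~Zakharov,
Regular bipartite graphs and intersecting families,
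\textsl{J. Combin. Theory Ser. A} \textbf{155} (2018), 180--189.

\bibitem{lovkne}
L.~Lov\'asz,
Kneser's conjecture, chromatic number, and homotopy,
\textsl{J. Combin. Theory Ser. A} \textbf{25} (1978), 319--324.

\bibitem{lovbook}
L.~Lov\'asz,
\textsl{Combinatorial Problems and Exercises},
North-Holland, Amsterdam, 1979.

\bibitem{osz}
J.~Oszt\'enyi,
Proof of Stahl's conjecture in some new cases,
\textsl{Discrete Appl. Math.} (2020).

\bibitem{stahl76}
S.~Stahl,
$n$-tuple colorings and associated graphs,
\textsl{J. Combin. Theory Ser. B} \textbf{20} (1976), 185--203.

\bibitem{stahl98}
S.~Stahl,
The multichromatic numbers of some Kneser graphs,
\textsl{Discrete Math.} \textbf{185} (1998), 287--291.

\end{thebibliography}

\end{document}
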